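\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title[Expected vanishing order and degree]{On the Expected Vanishing Order of Subschemes of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp upper bound, in terms of the degree, for the expected order of vanishing of forms along a subscheme of projective space. In particular, among the subschemes of codimension $c$ and degree at least $d_k\cdots d_c$ that lie in a complete intersection of type $d_1\le\dots\le d_c$, this order is largest for the complete intersections of type $(1,\dots,1,d_k,\dots,d_c)$. We also classify the varieties attaining the bound.
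\end{abstract}
\maketitle

\section{Introduction}

Let $Z\subset\PP^n$ be a subvariety of codimension $c$. The average order of vanishing along $Z$, taken over a basis of the forms of degree $m$ adapted to this order, is asymptotic to $\sigma(Z)\,m/(n+1)$ for a real number $\sigma(Z)$. By the valuative criterion of Fujita \cite{Fuj} and Li \cite{Li}, the K-semistability of $\PP^n$ implies
$$
\beta(Z):=c-\sigma(Z)\ge 0,
$$
and linear subspaces give equality. The analogous average for the ordinary powers of the ideal of $Z$ is the constant in the approximation theorem of Ru and Vojta \cite{RV}.

The number $\sigma(Z)$ is easy to find for a complete intersection. In general, it depends on the Hilbert functions of all the symbolic powers of the ideal of $Z$, and it is hard to compute even for points in the plane. We consider the corresponding extremal problem: given the degree of $Z$ and the degrees of its equations, how small can $\beta(Z)$ be?

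\subsection{Brief Description of the Results}

Suppose that $Z$ has codimension $c$ and lies in a complete intersection of hypersurfaces of degrees $d_1\le\dots\le d_c$. If its degree is $d_k^{\,t}\,d_{k+1}\cdots d_c$, where $d_k\ge2$ and $t$ is real, then
\begin{equation}\label{eq:main}
\beta(Z)\ \ge\ t\Big(1-\frac1{d_k}\Big)+\sum_{i>k}\Big(1-\frac1{d_i}\Big)
\end{equation}
(see Theorem \ref{thm:main}). The bound does not involve $n$, and $Z$ may be singular, reducible or non-reduced. It is attained whenever $t=1$, and then the only extremal varieties are complete intersections (see Proposition \ref{prop:equality}). For every other possible degree, it is optimal up to an additive error smaller than one (see Example \ref{ex:sharp}).

When the equations have degree at most $d$, the inequality reads
$$
\deg Z\ \le\ d^{\,\frac{d}{d-1}\beta(Z)} .
$$
For instance, a variety cut out by quadrics has degree at most $4^{\beta(Z)}$. With no hypothesis on the equations, we obtain $\beta(Z)\ge 1-1/\deg Z$. Thus, every non-linear variety has $\beta\ge1/2$, with equality only for a quadric in a linear subspace (see Corollary \ref{cor:gap}).

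We apply \eqref{eq:main} to subvarieties of smooth complete intersections (see Corollaries \ref{cor:lefschetz} and \ref{cor:pair}). For unions of coordinate subspaces, it becomes a sharp estimate on randomly weighted transversals of a hypergraph (see Corollary \ref{cor:graph}).

One motivation for such bounds is the conjecture that every smooth Fano complete intersection, other than a linear space or a quadric, is K-stable. It is known for general members \cite{CDG} and for hypersurfaces of degree three and four (see \cite{LX} and its references). We do not prove that conjecture. It involves all divisorial valuations, while Corollary \ref{cor:pair} treats only certain ordinary blow-ups of the ambient space.

\subsection{Organization}
Section \ref{sec:concave} encodes the degree of $Z$ and an upper bound for $\sigma(Z)$ as two integrals of one concave function. Section \ref{sec:transport} compares these integrals. The main theorem and its equality cases are in Section \ref{sec:extremal}, and the applications are in Section \ref{sec:applications}.

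\subsection{Related Work}
Heier and Levin \cite{HL} and Zhu \cite{Zhu} bound the expected vanishing order from below in terms of the codimension and the Seshadri constant. In the other direction, the closest result we know is the inequality $\beta\ge0$ quoted above. We are not aware of an earlier sharp improvement of it in terms of the degree. The form of \eqref{eq:main} resembles the predictions of Eisenbud, Green and Harris \cite{EGH} for Hilbert functions of subschemes of complete intersections.

The passage to initial ideals follows Musta\c{t}\u{a} \cite{Mus} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. For complete intersections, the resulting limit shape was found by Mayes \cite{May}. Our function $G$ is a concave transform in the sense of Boucksom and Chen \cite{BC}, and differentiating sections to control multiplicities is a standard device (see \cite{EKL}). Section \ref{sec:transport} uses the triangular map of Knothe \cite{Kno} in the manner of Talagrand \cite{Tal}. Its conclusion is an analogue, for exponential variables, of the inequality of Boucheron, Lugosi and Massart for self-bounding functions \cite{BLM}. Counting by random weights was studied by Barvinok and Samorodnitsky \cite{BS}.

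\subsection{Notation}
The ground field is $\CC$, and varieties are irreducible and reduced. Let $R=\bigoplus_m R_m$ be the coordinate ring of $\PP^n$. Let $Z\subset\PP^n$ be a closed subscheme of codimension $c$, with $1\le c\le n$, and let $I$ be its ideal. The letter $W$ in the next formulas runs over the components of $Z_{\mathrm{red}}$ of codimension $c$, and $\fp_W\subset R$ is the prime ideal of $W$. We put
$$
\cF^\lambda=\{g\in R \mid g\in I^\lambda R_{\fp_W}\text{ for all }W\},
\qquad
D(Z)=\sum_W e(IR_{\fp_W})\deg W,
$$
where $e(\cdot)$ is the Hilbert--Samuel multiplicity. We call $D(Z)$ the degree of $Z$. It is the usual degree when $Z$ is reduced. We define
$$
w_Z(m)=\sum_{\lambda\ge1}\dim(\cF^\lambda\cap R_m),\qquad
\sigma(Z)=\lim_{m\to\infty}\frac{(n+1)!}{m^{n+1}}\,w_Z(m),
$$
and $\beta(Z)=c-\sigma(Z)$. The limit exists because the filtration is multiplicative and linearly bounded \cite{BC}.

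The standard basis of $\RR^c$ is $\ee_1,\dots,\ee_c$. We write $\RR_+=[0,\infty)$, $|y|=\sum y_i$ and $a_+=\max(a,0)$. The probability measure $\exp(-|y|)\,dy$ on $\RR^c_+$ is denoted by $\mu$. A function on $\RR^c_+$ is called homogeneous if it is positively homogeneous of degree one.

\section{Reduction to a Concave Function}\label{sec:concave}

We project $Z$ from a general linear space and take initial ideals on the generic fibre.

\begin{prop}\label{prop:G}
Suppose that $I$ contains a regular sequence of forms $g_1,\dots,g_c$ of degrees $d_1\le\dots\le d_c$. Then there is a homogeneous superadditive function $G\colon\RR^c_+\to\RR_+$ with the following properties:
\begin{enumerate}
\item $s/d_i\le G(y+s\ee_i)-G(y)\le s$ for all $y\in\RR_+^c$, $s\ge0$ and $1\le i\le c$.
\item $\int_{\RR^c_+}\exp(-G(y))\,dy=D(Z)$.
\item $\sigma(Z)\le\int G\,d\mu$.
\item If $Z$ is a variety not contained in a hyperplane, then $G(y)\le\frac{c}{c+1}|y|$.
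\end{enumerate}
\end{prop}

\begin{proof}
Choose general coordinates $x_1,\dots,x_c,z_0,\dots,z_{n-c}$. For each $i\le c$, the zero set of $g_1,\dots,g_i$ has codimension $i$, so it misses the $(i-1)$-plane
\begin{equation}\label{eq:plane}
x_{i+1}=\dots=x_c=z_0=\dots=z_{n-c}=0 .
\end{equation}
Let $K=\CC(z_0,\dots,z_{n-c})$ and $A=K[x_1,\dots,x_c]$, which is a localization of $R$. By the case $i=c$, the cone over each component $W$ is finite of degree $\deg W$ over $\operatorname{Spec}\CC[z]$. Therefore, $\fp_WA$ is a maximal ideal whose residue field has degree $\deg W$ over $K$. The ideals
$$
\fa_\lambda=\{g\in A\mid g\in I^\lambda R_{\fp_W}\text{ for all }W\}
$$
satisfy $\fa_\lambda\fa_{\lambda'}\subset\fa_{\lambda+\lambda'}$, and the Chinese remainder theorem gives
\begin{equation}\label{eq:colength}
\dim_K A/\fa_\lambda=\sum_W\deg W\cdot\operatorname{length}\big(R_{\fp_W}/I^\lambda R_{\fp_W}\big)
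=D(Z)\frac{\lambda^c}{c!}+O(\lambda^{c-1}).
\end{equation}
We give $A$ the graded reverse lexicographic order with $x_1>\dots>x_c$. For $\alpha\in\mathbb N^c$, let
$$
\gamma(\alpha)=\sup\{\lambda\ge 0\mid x^\alpha\in\operatorname{in}(\fa_\lambda)\}.
$$
This function is non-negative and superadditive, and $\gamma(0)=0$.

\medskip
\noindent\textbf{Claim A:} $\gamma(\alpha)\le\gamma(\alpha+\ee_i)\le\gamma(\alpha)+1$. In particular, $\gamma(\alpha)\le|\alpha|$.

The first inequality holds because $\operatorname{in}(\fa_\lambda)$ is an ideal. For the second, suppose that $g\in\fa_\lambda$ has initial monomial $x^{\alpha+\ee_i}$. By the Leibniz rule, $\partial g/\partial x_i\in\fa_{\lambda-1}$. Since the characteristic is zero, the initial monomial of this derivative is $x^\alpha$.

\medskip
\noindent\textbf{Claim B:} There is a constant $b$ such that $\gamma(m\ee_i)\ge(m-b)/d_i$ for all $m$ and $i$.

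Let $\bar g_1,\dots,\bar g_i\in\CC[x_1,\dots,x_i]$ be the restrictions of $g_1,\dots,g_i$ to the plane \eqref{eq:plane}. They have no common zero on it. Hence $\CC[x_1,\dots,x_i]$ is generated, as a module over $\CC[\bar g_1,\dots,\bar g_i]$, by forms of degree at most some $b$. We can write
$$
x_i^m=\sum_\nu u_\nu\,\bar g_1^{\nu_1}\cdots\bar g_i^{\nu_i},
$$
where $u_\nu$ is a form of degree $m-\sum_j\nu_jd_j\le b$. Every $\nu$ that occurs has $|\nu|\ge(m-b)/d_i$. Thus, the form $h=\sum_\nu u_\nu g_1^{\nu_1}\cdots g_i^{\nu_i}$ lies in $I^\lambda$ for some $\lambda\ge(m-b)/d_i$. Each monomial of $h-x_i^m$ either has degree less than $m$ in the variables $x$, or is divisible by some $x_j$ with $j>i$. Then $x_i^m$ is the initial monomial of $h$ in $A$, and the claim follows.

\medskip
Next, we define
$$
G(y)=\lim_{\lambda\to\infty}\frac{\gamma(\lfloor\lambda y\rfloor)}{\lambda}.
$$
For rational $y$, the limit exists by superadditivity and Claim A. It then exists for every $y$, because $\gamma$ is Lipschitz by Claim A. The function $G$ is homogeneous and superadditive, and $\gamma\le G$ on $\mathbb N^c$. Claim A gives the upper bound in (1). The lower bound follows from superadditivity and Claim B.

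To prove (2), we note that the monomials with $\gamma(\alpha)<\lambda$ form a basis of $A/\fa_\lambda$. Therefore,
$$
\lambda^{-c}\dim_KA/\fa_\lambda=\operatorname{vol}\{y\in\RR^c_+\mid\gamma(\lfloor\lambda y\rfloor)<\lambda\}.
$$
These sets are uniformly bounded by Claim B, and $\{G=1\}$ has measure zero by homogeneity. Dominated convergence and \eqref{eq:colength} give $\operatorname{vol}\{G<1\}=D(Z)/c!$. This is (2), since $\int\exp(-G)\,dy=c!\operatorname{vol}\{G<1\}$.

To prove (3), we order the monomials $x^\alpha z^\delta$ of $R$ by first comparing the factors $x^\alpha$ as in $A$, and breaking ties by any monomial order in $z$. If $x^\alpha z^\delta$ is the initial monomial of $g\in\cF^\lambda$, then $x^\alpha$ is the initial monomial of $g$ in $A$, so $G(\alpha)\ge\gamma(\alpha)\ge\lambda$. A subspace of $R_m$ has as many initial monomials as its dimension. Summing over $\lambda$, we find
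$$
w_Z(m)\le\sum_{|\alpha|+|\delta|=m}G(\alpha).
$$
It follows that $\sigma(Z)$ is at most $n+1$ times the mean of $G(y_1,\dots,y_c)$ on the simplex $\{y\in\RR^{n+1}_+\mid |y|=1\}$. By homogeneity, this product equals $\int G\,d\mu$.

Finally, suppose that $Z$ is a variety not contained in a hyperplane. A general $c$-plane meets $Z$ in points that span it, by repeated use of \cite[Prop.\ 18.10]{Har}. Our coordinates are general, so the zero set of $\fa_1$ over $\overline K$ contains $c+1$ affinely independent points. Let $g\in\fa_\lambda$ have degree $m$. It has multiplicity at least $\lambda$ at these points. We homogenize $g$ and take them as the coordinate points of $\PP^c_{\overline K}$. Then every variable appears with exponent at most $m-\lambda$, so $m\le(c+1)(m-\lambda)$. As our order refines the degree, we obtain $\gamma(\alpha)\le\frac c{c+1}|\alpha|$, which implies (4).
\end{proof}

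\section{A Transport Inequality}\label{sec:transport}

Jensen's inequality bounds an exponential moment from below by the mean. We need a bound in the opposite direction.

\begin{prop}\label{prop:transport}
Let $d_1,\dots,d_c\ge1$ be real numbers, and put $\theta_i=1-1/d_i$. Let $\varphi\colon\RR^c_+\to\RR$ be a homogeneous function such that
\begin{equation}\label{eq:increments}
0\le\varphi(y+s\ee_i)-\varphi(y)\le\theta_is\qquad\text{for all $y$, all $i$ and all $s\ge0$.}
\end{equation}
Then, for every $C>0$,
\begin{equation}\label{eq:transport}
\log\int\exp(\varphi)\,d\mu\ \le\ C\int\varphi\,d\mu+\sum_{i=1}^c(\log d_i-C\theta_i)_+ .
\end{equation}
If equality holds, then $\varphi(y)=\sum_{i\in J}\theta_iy_i$ for some $J\subset\{1,\dots,c\}$.
\end{prop}

\begin{proof}
Let $M=\int\exp(\varphi)\,d\mu$, and consider the probability density
$$
p(u)=M^{-1}\exp(\varphi(u)-|u|)
$$
on $\RR^c_+$. It is positive, continuous, and at most $M^{-1}\exp(-\sum u_i/d_i)$. Hence its marginal densities $p_i(u_1,\dots,u_i)$ are positive and continuous. We put $p_0=1$ and define functions $T_i(y_1,\dots,y_i)$ successively by
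$$
\int_0^{T_i}p_i(T_1,\dots,T_{i-1},s)\,ds=\big(1-\exp(-y_i)\big)\,p_{i-1}(T_1,\dots,T_{i-1}).
$$
The map $T=(T_1,\dots,T_c)$ is the Knothe map. It is continuous, and it sends $\mu$ to $p(u)\,du$. Moreover, $T_i$ vanishes at $y_i=0$, and
$$
\tau_i:=\frac{\partial T_i}{\partial y_i}=\exp(-y_i)\,\frac{p_{i-1}(T_1,\dots,T_{i-1})}{p_i(T_1,\dots,T_i)}
$$
is positive and continuous. Multiplying these identities, we obtain for every $y$
\begin{equation}\label{eq:jacobian}
\log M=\varphi(T)-|T|+|y|+\sum_i\log\tau_i .
\end{equation}

For a continuous function $h\ge0$ on $\RR_+$, Tonelli's theorem gives
\begin{equation}\label{eq:parts}
\int_0^\infty\Big(\int_0^yh(s)\,ds\Big)\exp(-y)\,dy=\int_0^\infty h(y)\exp(-y)\,dy .
\end{equation}
Thus, $\int\tau_i\,d\mu=\int T_i\,d\mu$, and this number is finite because $p$ has finite first moments. The functions $\log\tau_i$ have integrable positive parts, and their sum is integrable by \eqref{eq:jacobian}. So each of them is integrable. Put $\ell(\tau)=\tau-1-\log\tau$, which is non-negative and vanishes only at $\tau=1$. Integrating \eqref{eq:jacobian}, we find
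\begin{equation}\label{eq:entropy}
\log M=\int\varphi(T)\,d\mu-\sum_i\int\ell(\tau_i)\,d\mu .
\end{equation}

Next, we compare $T(y)$ with the dilation $Cy$. By \eqref{eq:increments} and homogeneity,
$$
\varphi(T)\le C\varphi(y)+\sum_i\theta_i(T_i-Cy_i)_+ .
$$
The function $(T_i-Cy_i)_+$ is at most the integral of $(\tau_i-C)_+$ from $0$ to $y_i$ in the $i$-th variable. By \eqref{eq:parts}, its mean is at most the mean of $(\tau_i-C)_+$. Then \eqref{eq:entropy} yields
\begin{equation}\label{eq:almost}
\log M\le C\int\varphi\,d\mu+\sum_i\int\Big(\theta_i(\tau_i-C)_+-\ell(\tau_i)\Big)\,d\mu .
\end{equation}
For $\tau>0$, we have the identity
$$
\theta_i(\tau-C)_+-\ell(\tau)=\max\big\{-\ell(\tau),\ \log d_i-C\theta_i-\ell(\tau/d_i)\big\}.
$$
The right side is at most $(\log d_i-C\theta_i)_+$, and it can reach this value only at $\tau=1$ or $\tau=d_i$. Together with \eqref{eq:almost}, this proves \eqref{eq:transport}.

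If equality holds, then each continuous function $\tau_i$ takes values in $\{1,d_i\}$, so it is constant. Hence $T_i=\tau_iy_i$. From \eqref{eq:jacobian} and $\varphi(0)=0$, we conclude that $\varphi(u)=\sum(1-1/\tau_i)u_i$.
\end{proof}

\section{Extremal Subschemes}\label{sec:extremal}

We begin with the two cases in which $\beta$ can be computed directly.

\begin{lemma}\label{lem:compute}
\leavevmode
\begin{enumerate}
\item A complete intersection $Z$ of type $(a_1,\dots,a_c)$ has $D(Z)=\prod a_i$ and $\beta(Z)=\sum(1-1/a_i)$.
\item If $Z$ is a variety of codimension at least two contained in a hyperplane, then $\beta(Z)$ is the same in $\PP^n$ and in the hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the powers of $I$ are unmixed, so $\cF^\lambda=I^\lambda$. The associated graded ring is a polynomial ring over $R/I$ in $c$ variables of degrees $a_i$. This gives the value of $D(Z)$ and the identity
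$$
\sum_mw_Z(m)q^m=\frac1{(1-q)^{n+1}}\sum_i\frac{q^{a_i}}{1-q^{a_i}} .
$$
The pole at $q=1$ shows that $\sigma(Z)=\sum1/a_i$.

In the second case, let $(x=0)$ be the hyperplane, and let $w'_Z$ and $\sigma'$ be the invariants computed in it. For forms $h_j$ in the remaining variables, the order of $\sum x^jh_j$ along $Z$ is $\min_j(j+\operatorname{ord}_Zh_j)$. Therefore,
$$
w_Z(m)=\sum_{j=0}^m\Big(j\binom{m-j+n-1}{n-1}+w'_Z(m-j)\Big),
$$
and $\sigma(Z)=1+\sigma'$. The codimensions also differ by one.
\end{proof}

\begin{thm}\label{thm:main}
Let $Z\subset\PP^n$ be a closed subscheme of codimension $c$ contained in a complete intersection of type $d_1\le\dots\le d_c$. Let $k$ be an index with $d_k\ge2$, and define $t\in\RR$ by $D(Z)=d_k^{\,t}\,d_{k+1}\cdots d_c$. Then
$$
\beta(Z)\ \ge\ t\Big(1-\frac1{d_k}\Big)+\sum_{i>k}\Big(1-\frac1{d_i}\Big).
$$
In particular, if $D(Z)\ge d_k\cdots d_c$, then $\sigma(Z)\le\sigma(Y)$ for a complete intersection $Y$ of codimension $c$ and type $(1,\dots,1,d_k,\dots,d_c)$.
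\end{thm}

\begin{proof}
Let $G$ be as in Proposition \ref{prop:G}, and put $\varphi(y)=|y|-G(y)$. This function satisfies \eqref{eq:increments} with $\theta_i=1-1/d_i$. Since $\int|y|\,d\mu=c$, we have
\begin{equation}\label{eq:dictionary}
\int\exp(\varphi)\,d\mu=D(Z),\qquad\int\varphi\,d\mu\le\beta(Z).
\end{equation}
We apply Proposition \ref{prop:transport} with $C=(\log d_k)/\theta_k$. The function $-\log(1-\theta)/\theta$ is increasing on $(0,1)$. Hence $\log d_i-C\theta_i$ is non-negative for $i>k$ and non-positive for $i\le k$. We obtain
$$
t\log d_k+\sum_{i>k}\log d_i\ \le\ C\beta(Z)+\sum_{i>k}(\log d_i-C\theta_i).
$$
After division by $C$, this is the required inequality. The last assertion follows from Lemma \ref{lem:compute}.
\end{proof}

Next, we describe the varieties for which the bound is attained.

\begin{prop}\label{prop:equality}
In Theorem \ref{thm:main}, suppose that $Z$ is a variety and $0<t\le1$. Then equality holds if and only if $Z$ is a complete intersection of type $(1,\dots,1,d_k,\dots,d_c)$.
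\end{prop}

\begin{proof}
One direction is Lemma \ref{lem:compute}. For the other, we use induction on $n$.

First, suppose that $Z$ is not contained in a hyperplane. Equality holds in \eqref{eq:transport}, so $\varphi=\sum_{i\in J}\theta_iy_i$. By Proposition \ref{prop:G}(4), we have $\varphi(\ee_i)>0$ for all $i$. Then $J=\{1,\dots,c\}$, all the $d_i$ are at least two, and \eqref{eq:dictionary} gives $\deg Z=d_1\cdots d_c$. It follows that $k=1$. The complete intersection containing $Z$ is unmixed and has the same degree as $Z$, so it equals $Z$.

Now suppose that $Z$ lies in a hyperplane. Since $\deg Z>1$, we have $c\ge2$. The restrictions of $g_1,\dots,g_{i+1}$ to the hyperplane generate an ideal of height at least $i$. By prime avoidance, $Z$ lies in a complete intersection of type $(d_2,\dots,d_c)$ in the hyperplane. In particular, $\deg Z\le d_2\cdots d_c$, so $k\ge2$. By Lemma \ref{lem:compute}(2), equality also holds in the hyperplane, and we conclude by induction.
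\end{proof}

\begin{ex}\label{ex:sharp}
Let $1<D\le d_1\cdots d_c$ be an integer, and write $D=d_k^{\,t}\,d_{k+1}\cdots d_c$ with $0<t\le1$. Let $Y$ be a complete intersection of type $(1,\dots,1,d_k,\dots,d_c)$ whose equations are products of general linear forms. Let $Z$ be the union of $D$ of its components. Then $Z$ lies in a complete intersection of type $(d_1,\dots,d_c)$, and $\sigma(Z)\ge\sigma(Y)$. Thus, $\beta(Z)$ exceeds the bound of Theorem \ref{thm:main} by at most $(1-t)(1-1/d_k)<1$.
\end{ex}

The same method gives a sharp bound that does not refer to the equations.

\begin{cor}\label{cor:gap}
Every non-empty closed subscheme $Z\subsetneq\PP^n$ satisfies
$$
\beta(Z)\ge1-\frac1{D(Z)} .
$$
A non-linear variety gives equality if and only if it is a hypersurface in its linear span.
\end{cor}

\begin{proof}
The ideal $I$ contains a regular sequence of $c$ forms, so we can define $\varphi$ as in the proof of Theorem \ref{thm:main}. Put $b=\int\varphi\,d\mu\le\beta(Z)$. If $b\ge1$, then the inequality is strict. If $b=0$, then $\varphi=0$ and $D(Z)=1$. Suppose that $0<b<1$. By monotonicity, $\varphi(y)\ge y_i\varphi(\ee_i)$, so $\varphi(\ee_i)\le b$. Since $\varphi$ is subadditive, it satisfies \eqref{eq:increments} with every $\theta_i$ equal to $b$. Proposition \ref{prop:transport}, with $C=-\log(1-b)/b$, gives $D(Z)\le1/(1-b)$. This is the inequality.

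Let $Z$ be a non-linear variety giving equality. By Lemma \ref{lem:compute}(2), we may assume that it spans $\PP^n$. Then $\varphi=b\sum_{i\in J}y_i$, and $|J|=1$ because $\int\varphi\,d\mu=b$. Proposition \ref{prop:G}(4) forces $c=1$. The converse is Lemma \ref{lem:compute}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Subvarieties of Smooth Complete Intersections}
On a smooth complete intersection, the degree hypothesis of Theorem \ref{thm:main} follows from the Lefschetz theorem.

\begin{cor}\label{cor:lefschetz}
Let $X\subset\PP^n$ be a smooth complete intersection of type $2\le d_1\le\dots\le d_r$. Let $Z\subset X$ be a subvariety of codimension $s<\frac12\dim X$ in $X$. Suppose that $Z$ is a component of a proper intersection of $X$ with $s$ hypersurfaces of degree at most $d_1$. Then $\beta(Z)\ge\beta(X)$.
\end{cor}

\begin{proof}
By the Lefschetz hyperplane theorem, $H^{2s}(X,\mathbb Z)$ is generated by the $s$-th power of the hyperplane class. Hence $\deg Z$ is a positive multiple of $d_1\cdots d_r$. The variety $Z$ lies in a complete intersection of codimension $r+s$ whose $r$ largest degrees are $d_1,\dots,d_r$. Theorem \ref{thm:main} gives $\beta(Z)\ge\sum(1-1/d_i)=\beta(X)$.
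\end{proof}

The bound on $s$ cannot be relaxed. A smooth quadric of dimension $2s$ contains an $s$-plane as a component of a proper linear section, and a plane has $\beta=0$.

Now let $X$ be a smooth complete intersection of $r$ hypersurfaces of degree $d\ge2$, with $rd\le n$. We put
$$
\rho=\frac{n+1-rd}{n+1-r},\qquad
\kappa=r\Big(1-\frac\rho d\Big)=\frac{(1-\rho)(n+1)}d .
$$
For a subvariety $Z\subset X$ of codimension $c$ in $\PP^n$, the valuative inequality for the pair $(\PP^n,\mathcal I_X^{\kappa})$ along $\operatorname{ord}_Z$ is $c-\kappa\ge\rho\,\sigma(Z)$. Our $\kappa$ is the coefficient for which $Z=X$ gives equality.

\begin{cor}\label{cor:pair}
The inequality $c-\kappa\ge\rho\,\sigma(Z)$ holds for every subvariety $Z\subset X$ that is a component of a proper intersection of $X$ with hypersurfaces of degree at most $d$.
\end{cor}

\begin{proof}
If $c-r<\frac12(n-r)$, then Corollary \ref{cor:lefschetz} gives $\sigma(Z)\le c-r+r/d$. Since $0<\rho<1$, we obtain $\rho\,\sigma(Z)\le c-r+\rho r/d=c-\kappa$. Otherwise, $c\ge(n+r)/2\ge(n+1)/d$, so $\kappa\le(1-\rho)c$. In that case the inequality follows from $\sigma(Z)\le c$.
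\end{proof}

\subsection{Unions of Coordinate Subspaces}
A transversal of a hypergraph is a set of vertices that meets every edge.

\begin{cor}\label{cor:graph}
Consider a finite hypergraph whose edges are non-empty and have at most $d$ vertices, where $d\ge2$. Let $c\ge1$ be the least size of a transversal, and let $\mathcal T$ be the set of transversals of that size. Give the vertices independent exponential weights $y_v$ of mean one. Then
$$
\mathbb E\,\min_{U\in\mathcal T}\sum_{v\in U}y_v\ \le\ c-\Big(1-\frac1d\Big)\log_d|\mathcal T| .
$$
Equality holds for $c$ disjoint edges of size $d$.
\end{cor}

\begin{proof}
After adding an isolated vertex, we label the vertices by $0,\dots,n$ with $c\le n$. Let $Z\subset\PP^n$ be the reduced union of the subspaces $(x_v=0,\ v\in U)$ for $U\in\mathcal T$. It has codimension $c$ and degree $|\mathcal T|$. Its ideal contains the ideal generated by the edge monomials, which has height $c$. Hence it contains a regular sequence of $c$ forms of degree $d$.

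The ideals $\cF^\lambda$ are monomial, and $x^\alpha\in\cF^\lambda$ if and only if $\sum_{v\in U}\alpha_v\ge\lambda$ for all $U\in\mathcal T$. The averaging in the proof of Proposition \ref{prop:G}(3) shows that $\sigma(Z)$ equals the expectation in the statement. We apply Theorem \ref{thm:main} with $k=c$. For disjoint edges, $Z$ is a complete intersection of type $(d,\dots,d)$.
\end{proof}

\end{document}
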